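\documentclass[11pt]{llncs}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\UG}{\mathcal{U}^\Gamma}
\newcommand{\op}{\overline{p}}
\newcommand{\hp}{\hat{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\title{An elementary EPTAS for makespan minimization with budgeted uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We consider makespan minimization on identical machines when an adversary, who sees the schedule, may lengthen up to $\Gamma$ jobs by given amounts. Bougeret, Jansen, Poss and Rohwedder obtained an EPTAS for this problem by reducing it to unrelated machines of few types, where the algorithm they call relies on mixed integer programming. We give a short proof of their theorem that uses no other approximation scheme and solves no linear or integer program. The algorithm collects small jobs greedily into bundles and then runs a dynamic program. Its running time is $2^{O(\epsilon^{-2}\log^2(1/\epsilon))}+\poly(|I|)$, with $\Gamma$ part of the input.
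\end{abstract}

\section{Introduction}

A schedule often has to be fixed before the processing times are known exactly. In the budgeted uncertainty model of Bertsimas and Sim~\cite{BS03}, every job has a nominal processing time and a possible deviation, and the schedule is judged by the worst scenario in which at most $\Gamma$ jobs deviate. This paper is about minimizing the makespan on identical machines in that model.

We begin with the notation. Let $J$ be a set of $n$ jobs, where job $j$ has nominal time $\op_j\ge 0$ and deviation $\hp_j\ge 0$. A schedule $\sigma$ is a partition of $J$ into $m$ possibly empty sets $\sigma_1,\dots,\sigma_m$. For a vector $x$ indexed by jobs and a set $S\subseteq J$, let $x(S)$ be the sum of the entries of $x$ in $S$, and let $x_\Gamma(S)$ be the sum of the $\Gamma$ largest of them (of all of them if $|S|<\Gamma$). The adversary does best by spending the whole budget on one machine, so the worst-case load of a machine that receives $S$ is
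\[
C_\Gamma(S)=\op(S)+\hp_\Gamma(S).
\]

\begin{problem}{\sc Robust Scheduling on Identical Machines ($P|\UG|C_{\max}$)}
\begin{itemize}
\item Input: an instance $I$ consisting of $\op,\hp\in\Q_{\ge0}^J$ and integers $m\ge1$, $\Gamma\ge0$
\item Output: a schedule $\sigma$
\item Objective function: minimize $C_\Gamma(\sigma)=\max_i C_\Gamma(\sigma_i)$; the minimum is denoted by $\OPT$
\end{itemize}
\end{problem}

Bougeret, Pessoa and Poss~\cite{BPP19} gave a $3$-approximation for this problem, and a PTAS for constant $\Gamma$. The work closest to ours is that of Bougeret, Jansen, Poss and Rohwedder~\cite{BJPR19}. Their main theorem is an EPTAS for arbitrary $\Gamma$, that is, a $(1+\epsilon)$-approximation running in time $f(\epsilon)\cdot\poly(|I|)$. Their bound evaluates to $f(\epsilon)=2^{O(\epsilon^{-2}\log^6(1/\epsilon))}$. They give each machine a threshold above which jobs deviate, guess roughly how many machines have each threshold, and correct the guess with cloned machines and dummy jobs. The resulting instance is passed to the EPTAS of Jansen and Maack~\cite{JM17} for unrelated machines of few types, which does much of the work. That algorithm solves a mixed integer program by the method of Lenstra and Kannan~\cite{Len83,Kan87}, rounds the solution with a flow network, and obtains its running time from results on sparse solutions of integer programs~\cite{ES06,JKV16}. Kones and Levin~\cite{KL18} have an EPTAS for a model in which machine types are chosen by the algorithm, and it too is built on a mixed integer program.

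In this paper we prove the main theorem of~\cite{BJPR19} without these tools, and with the smaller running time $2^{O(\epsilon^{-2}\log^2(1/\epsilon))}+\poly(|I|)$. The only fact from optimization that we use without proof is that a vertex of a polytope cut out of the unit cube by $q$ equations has at most $q$ fractional coordinates. In Section~\ref{sec:dp} we give a dynamic program that packs items of few types exactly. In Section~\ref{sec:eptas} we reduce $P|\UG|C_{\max}$ to this packing problem. The new ingredient is Lemma~\ref{lem:greedy}, which shows that a sorted greedy pass takes care of the small jobs. It replaces the fractional assignment of jobs to machine types and its rounding. The numbers of machines with each threshold are never guessed, so cloned machines and dummy jobs are not needed either.

The other ingredients are known, and we include their proofs. The threshold formula for the sum of the $\Gamma$ largest deviations goes back to~\cite{BS03}. From~\cite{BJPR19} we take the use of a few thresholds as machine types, and the remark that constantly many counts can be guessed approximately within the time allowed for an EPTAS. Working with a target makespan is due to Hochbaum and Shmoys~\cite{HS87}, and replacing small jobs by blocks of equal size is a standard device, see~\cite{AAWY98}. The dynamic program is a simple version of the halving algorithm of Jansen and Rohwedder~\cite{JR18}, which followed Eisenbrand and Weismantel~\cite{EW17} and has been applied to classical makespan problems in~\cite{JR18,BDJR21,Jan26}.

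\section{A dynamic program for items of few types}
\label{sec:dp}

When there are $D$ types of items, the content of a machine is described by a vector that counts the items of each type. This leads to the following problem.

\begin{problem}{\sc Packing with Configurations}
\label{pb:conf}
\begin{itemize}
\item Input: integers $D,L,m\ge1$, a set $\K\subseteq\{0,\dots,L\}^D$ of \emph{configurations}, and $b\in\Z_{\ge0}^D$
\item Output: $m$ configurations, not necessarily distinct, whose sum is $b$, or the answer that there are none
\end{itemize}
\end{problem}

\begin{lemma}\label{lem:dp}
Problem~\ref{pb:conf} can be solved in time $(2DL)^{O(D)}\cdot\poly(m+\|b\|_1)$.
\end{lemma}

\begin{proof}
Let $\rho=3(D+1)L$. For $1\le i\le m$, let $B_i=\{z\in\Z^D:\|z-\frac im b\|_\infty\le\rho\}$, and let $R_i$ consist of the vectors of $B_i$ that are sums of $i$ configurations. Then $R_1=\K\cap B_1$, and we have to decide whether $b\in R_m$. We claim that for $i\ge2$ and $h=\lfloor i/2\rfloor$,
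\begin{equation}\label{eq:rec}
R_i=(R_h+R_{i-h})\cap B_i .
\end{equation}
As $|B_i|\le(2\rho+1)^D$, this recurrence computes $R_1,\dots,R_m$ in the stated time, and the configurations are recovered by backtracking.

The inclusion $\supseteq$ is clear. For the other one, let $z=v_1+\dots+v_i\in R_i$ with all $v_l\in\K$. The polytope
\[
\Big\{x\in[0,1]^i:\ \sum_l x_l=h,\ \ \sum_l x_lv_l=\tfrac hi z\Big\}
\]
contains $(\frac hi,\dots,\frac hi)$, so it has a vertex. This vertex has at most $D+1$ fractional coordinates. Their sum is an integer, so we can round each of them to $0$ or $1$ while keeping the sum. This selects $h$ of the $i$ configurations, and their sum $z'$ satisfies $\|z'-\frac hi z\|_\infty\le(D+1)L=\rho/3$. Hence
\[
\|z'-\tfrac hm b\|_\infty\le\|z'-\tfrac hi z\|_\infty+\tfrac hi\,\|z-\tfrac im b\|_\infty\le\tfrac13\rho+\tfrac23\rho=\rho ,
\]
and $z'\in R_h$. The other $i-h$ configurations sum to $z''=z-z'$. Since $\|z''-\frac{i-h}i z\|_\infty=\|z'-\frac hi z\|_\infty$ and $\frac{i-h}i\le\frac23$, the same estimate gives $z''\in R_{i-h}$. This proves~\eqref{eq:rec}.
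\qed\end{proof}

\section{An EPTAS for identical machines}
\label{sec:eptas}

We may assume that $m\le n$, since further machines are useless, and that $\Gamma\ge1$, since $\Gamma=0$ is the same as $\Gamma=1$ with $\hp=0$. Until the final theorem, $\epsilon=1/k$ for an integer $k\ge7$. We write $x^+=\max\{x,0\}$.

\paragraph{1. Fixing a target.}
Let $T>0$ be a target with $T\ge\max_j(\op_j+\hp_j)$, and divide all times by $T$. We describe a procedure that returns a schedule whenever $\OPT\le1$, and only returns schedules with $C_\Gamma(\sigma)\le1+6\epsilon$.

\paragraph{2. Making the load additive.}
The \emph{thresholds} are the $k+1$ elements of
\[
\Delta=\{0,\ \epsilon/\Gamma,\ 2\epsilon/\Gamma,\ \dots,\ 1/\Gamma\}.
\]
Let $d_j$ be $\hp_j$ rounded down to a multiple of $\epsilon/\Gamma$. The \emph{color} of job $j$ is $c_j=\min\{d_j,1/\Gamma\}\in\Delta$, and its \emph{base} is $a_j=\op_j+d_j-c_j\in[0,1]$. Its \emph{weight} at threshold $t\in\Delta$ is
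\[
w_t(j)=\op_j+(d_j-t)^+=a_j+(c_j-t)^+ .
\]
The second expression shows that, among jobs of one color, the threshold affects all weights by the same additive term. We write $w_t(S)$ for the total weight of a set $S$.

\begin{lemma}\label{lem:threshold}
Let $S\subseteq J$.
\begin{enumerate}
\item[(a)] For every $t\in\Delta$ we have $C_\Gamma(S)\le\Gamma t+w_t(S)+\epsilon$.
\item[(b)] If $C_\Gamma(S)\le1$, then $\Gamma t+w_t(S)\le1$ for some $t\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), sum the inequality $\hp_j\le t+(d_j-t)^++\epsilon/\Gamma$ over the at most $\Gamma$ jobs counted in $\hp_\Gamma(S)$, and add $\op(S)$. For (b), let $t$ be the $\Gamma$-th largest value $d_j$ in $S$, or $0$ if $|S|<\Gamma$. Then $\Gamma t+\sum_{j\in S}(d_j-t)^+=d_\Gamma(S)\le\hp_\Gamma(S)$. Adding $\op(S)$ gives a value of at most $1$. In particular $\Gamma t\le1$, so $t\in\Delta$.
\qed\end{proof}

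\paragraph{3. Bundling light jobs.}
A job is \emph{light} if $a_j\le\epsilon^4$. Light jobs are the obstacle to applying Lemma~\ref{lem:dp}. Their bases cannot simply be rounded, because one machine may hold very many of them. Nor can they be glued together blindly, because a light job may have a large weight at a low threshold. We therefore guess approximately how much weight of each color to glue for each threshold. Let
\[
G=\{0\}\cup\big\{\lceil(1+\epsilon)^r\rceil:\ r\in\Z_{\ge0},\ (1+\epsilon)^r\le2n\big\}.
\]
A \emph{guess} is a vector $g\in G^{\Delta\times\Delta}$ such that $g_{c,t}=0$ whenever $c-t>\epsilon^3$.

\begin{observation}\label{obs:guesses}
There are at most $2^{O(k^2\log k)}\cdot n$ guesses.
\end{observation}

Indeed, $|G|\le3k\ln(2n)$. With $q=(k+1)^2$, the inequality $x^q\le q!\,e^x$ for $x\ge0$ gives $|G|^q\le(3k)^q\,q!\cdot2n$.

Given a guess $g$, we do the following for each color $c$.
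\begin{quote}
List the light jobs of color $c$ by non-decreasing base. Go through the thresholds $t$ in decreasing order, and for each of them open $g_{c,t}$ \emph{bundles} of threshold $t$, one after the other. Fill each bundle with the next jobs of the list until its weight $w_t$ is at least $\epsilon^2$ or the list is exhausted.
\end{quote}
Some bundles may stay empty. A job placed in a bundle of threshold $t$ has weight at most $\epsilon^4+\epsilon^3\le2\epsilon^3$ at $t$. So every bundle has weight at most
\[
\beta=(1+2\epsilon)\epsilon^2
\]
at its own threshold.

\paragraph{4. Constructing an instance with few item types.}
Let $\tilde a_j$ be the smallest number of the form $\epsilon^4(1+\epsilon)^r$, $r\in\Z_{\ge0}$, that is at least $a_j$. Put $\tilde w_t(j)=\tilde a_j+(c_j-t)^+\ge w_t(j)$. Note that $\tilde a_j=\epsilon^4$ for every light job.

\begin{definition}\label{def:items}
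The \emph{items} of a guess $g$ are its bundles and the jobs that lie in no bundle. The \emph{type} of a bundle is its threshold, and the type of a job $j$ is $(\tilde a_j,c_j)$. A set of items consisting of $N$ bundles and a set $S$ of unbundled jobs \emph{fits} if, for some $t\in\Delta$, all its bundles have threshold $t$ and
\begin{equation}\label{eq:fit}
\Gamma t+N\beta+\tilde w_t(S)\le1+5\epsilon .
\end{equation}
A \emph{packing} is a partition of the items into $m$ possibly empty sets that fit.
\end{definition}

There are $D=O(k^2\log k)$ types, and whether a set fits depends only on how many items of each type it contains. Each item contributes at least $\epsilon^4$ to~\eqref{eq:fit}, so a set that fits has at most $L=2k^4$ items. Finding a packing is thus an instance of Problem~\ref{pb:conf}, where $\K$ lists the count vectors that fit and $b$ counts all the items. Our procedure solves this instance for every guess.

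\paragraph{5. The right guess.}
Suppose that $\OPT\le1$, and fix an optimal schedule $\sigma$. By Lemma~\ref{lem:threshold}(b), each machine $i$ has a threshold $t_i$ with
\begin{equation}\label{eq:opt}
\Gamma t_i+w_{t_i}(\sigma_i)\le1 .
\end{equation}
For $j\in\sigma_i$ write $t(j)=t_i$ and $w(j)=w_{t_i}(j)$. Call $j$ \emph{small} if it is light and $c_j-t(j)\le\epsilon^3$, and \emph{large} otherwise. Rounding is harmless for large jobs:
\begin{equation}\label{eq:large}
\tilde w_{t(j)}(j)\le(1+\epsilon)\,w(j)\qquad\text{for every large job } j.
\end{equation}
Indeed, if $j$ is not light, then $\tilde a_j\le(1+\epsilon)a_j$. If it is light and large, then $w(j)>\epsilon^3$, and the rounding adds at most $\epsilon^4$.

Let $X_{c,t}$ be the set of small jobs $j$ with $c_j=c$ and $t(j)=t$. If $X_{c,t}$ is empty, let $g_{c,t}=0$. Otherwise, round the least number $(1+\epsilon)^r$, $r\in\Z_{\ge0}$, that exceeds $w(X_{c,t})/\epsilon^2$ up to an integer $g_{c,t}$. In that case
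\begin{equation}\label{eq:guess}
w(X_{c,t})/\epsilon^2<g_{c,t}\le(1+\epsilon)\,w(X_{c,t})/\epsilon^2+1 .
\end{equation}
Small jobs have $w(j)\le2\epsilon^3$, so $w(X_{c,t})/\epsilon^2\le n$ and $g_{c,t}\in G$. Also, $X_{c,t}$ is empty when $c-t>\epsilon^3$. Hence $g$ is a guess.

The bundles of $g$ need not contain the jobs that are small in $\sigma$. However, the light jobs of one color that stay outside the bundles all have the same type, so only their number matters.

\begin{lemma}\label{lem:greedy}
For every color $c$, the bundles of $g$ contain at least as many jobs of color $c$ as there are small jobs of color $c$.
\end{lemma}

\begin{proof}
Let $j_1,\dots,j_N$ be the small jobs of color $c$, ordered so that $t(j_1)\ge\dots\ge t(j_N)$. Let $u_1,u_2,\dots$ be the sorted list of light jobs of color $c$, which has at least $N$ entries. We show that for every $r\le N$, job $u_r$ is put in a bundle of threshold at least $t(j_r)$.

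Suppose that $r$ is the first index for which this fails, and let $t=t(j_r)$. Consider the bundles of color $c$ with threshold at least $t$, and let $W$ be their total weight, each taken at its own threshold. Job $u_r$ was still on the list after they had been filled. So each of them has weight at least $\epsilon^2$, and they contain only jobs among $u_1,\dots,u_{r-1}$. As $X_{c,t}$ is not empty, \eqref{eq:guess} gives
\[
W\ge\epsilon^2\sum_{s\ge t}g_{c,s}>\sum_{s\ge t}w(X_{c,s}).
\]
On the other hand, each $u_l$ with $l<r$ lies in a bundle of threshold at least $t(j_l)$, and $u_1,\dots,u_{r-1}$ have the smallest bases in the list. Therefore
\[
W\le\sum_{l<r}\big[a_{u_l}+(c-t(j_l))^+\big]\le\sum_{l<r}\big[a_{j_l}+(c-t(j_l))^+\big]=\sum_{l<r}w(j_l)\le\sum_{s\ge t}w(X_{c,s}),
\]
a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:complete}
If $\OPT\le1$, then the items of some guess have a packing.
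\end{lemma}

\begin{proof}
Take $\sigma$ and $g$ as above, and let $s_i$ be the total weight of the small jobs in $\sigma_i$.

We first place the unbundled jobs. A job that is not light is large, and it stays on its machine in $\sigma$. By Lemma~\ref{lem:greedy}, each unbundled light job can be given the place of a different large light job of the same color, which has the same type. By~\eqref{eq:large}, the jobs now on machine $i$ have total rounded weight at most $(1+\epsilon)(w(\sigma_i)-s_i)$ at threshold $t_i$.

Next we place the bundles. A threshold that no machine uses has no bundles. For any other threshold $t$, summing~\eqref{eq:guess} over the colors shows that there are at most
\[
k+1+\sum_{i:\,t_i=t}(1+\epsilon)s_i/\epsilon^2
\]
bundles. So we can distribute all bundles in such a way that machine $i$ receives only bundles of threshold $t_i$, and at most $\lceil(1+\epsilon)s_i/\epsilon^2\rceil+k+1$ of them.

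For machine $i$ and threshold $t_i$, the left-hand side of~\eqref{eq:fit} is then at most
\begin{align*}
&\Gamma t_i+(1+\epsilon)\big(w(\sigma_i)-s_i\big)+(1+2\epsilon)\big((1+\epsilon)s_i+(k+2)\epsilon^2\big)\\
&\qquad\le(1+2\epsilon)\Big((1+\epsilon)\big(\Gamma t_i+w(\sigma_i)\big)+\epsilon+2\epsilon^2\Big)\\
&\qquad\le(1+2\epsilon)(1+2\epsilon+2\epsilon^2)\le1+5\epsilon ,
\end{align*}
where we used~\eqref{eq:opt} and $\epsilon\le1/7$.
\qed\end{proof}

\begin{lemma}\label{lem:sound}
A packing of the items of any guess yields a schedule of cost at most $1+6\epsilon$.
\end{lemma}

\begin{proof}
Give each machine the jobs of one set of the packing, including the jobs inside its bundles. Consider a machine with job set $S$, and let $t$ be a threshold at which its items fit. Its bundles have weight at most $\beta$ at $t$, and $w_t\le\tilde w_t$ for its other jobs. Thus $\Gamma t+w_t(S)\le1+5\epsilon$, and Lemma~\ref{lem:threshold}(a) gives $C_\Gamma(S)\le1+6\epsilon$.
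\qed\end{proof}

\begin{theorem}\label{thm:eptas}
For every $\epsilon\in(0,1/2]$, the problem $P|\UG|C_{\max}$, with $\Gamma$ part of the input, has a deterministic $(1+\epsilon)$-approximation algorithm with running time $2^{O(\epsilon^{-2}\log^2(1/\epsilon))}+\poly(|I|)$. The degree of the polynomial does not depend on $\epsilon$.
\end{theorem}

\begin{proof}
Let $k=\lceil8/\epsilon\rceil$, and use the procedure above with precision $1/k$. Let $p_{\max}=\max_j(\op_j+\hp_j)$, which we may assume to be positive. Then $p_{\max}\le\OPT\le n\,p_{\max}$. Try the targets $T=(1+1/k)^r p_{\max}$ for $r=0,1,\dots$, and stop as soon as some guess has a packing. By Lemma~\ref{lem:complete}, this happens at the latest for the first target with $T\ge\OPT$. So we try $O(k\log(2n))$ targets and stop with $T\le(1+1/k)\OPT$. By Lemma~\ref{lem:sound}, the schedule obtained has cost at most
\[
(1+6/k)(1+1/k)\,\OPT\le(1+8/k)\,\OPT\le(1+\epsilon)\,\OPT .
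\]

For each target there are $2^{O(k^2\log k)}\cdot n$ guesses by Observation~\ref{obs:guesses}. For each guess we build the $O(k^2n)$ items, list $\K$ by testing the $(L+1)^D$ possible count vectors, and apply Lemma~\ref{lem:dp} with $D=O(k^2\log k)$ and $L=2k^4$. All numbers involved are rationals of encoding length polynomial in $|I|$ and $k$. The total time is therefore $2^{O(k^2\log^2k)}\cdot\poly(|I|)$, and the inequality $xy\le x^2+y^2$ turns this product into the stated sum.
\qed\end{proof}

\end{document}
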